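\documentclass[12pt]{amsart}

\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\G{{\mathcal G}}
\def\Z{{\mathcal Z}}
\def\OO{{\mathcal O}}
\def\ee{{\mathbf e}}
\def\eps{\varepsilon}
\def\sub{\subseteq}
\def\rk{\operatorname{rank}}
\def\adj{\operatorname{adj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The Barth map in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Fix integers $n\ge r\ge2$, and write $M_{r,n}$ for the moduli space of
slope stable vector bundles on $P=\CC\PP^2$ of rank $r$ with $c_1=0$
and $c_2=n$. It is irreducible of dimension $2rn-r^2+1$
\cite{Hulek,DLP}. A general $F\in M_{r,n}$ is trivial on a general
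line, and the lines on which it is not trivial make up a curve
$J(F)\sub P^\vee$ of degree $n$. This defines the Barth map, a rational
map $f_{r,n}$ from $M_{r,n}$ to the space $P_n=\PP^{n(n+3)/2}$ of all
such curves. The closure $B_{r,n}$ of its image has expected
codimension
\[
e(r,n)=\dim P_n-\dim M_{r,n}=(n-r)^2-\binom{n-1}2 .
\]

In rank 2 the map is well understood. Barth \cite{Barth} showed that it
is generically finite. Ellingsrud, Le Potier and Str{\o}mme \cite{ELS}
computed the Donaldson invariant $\deg f_{2,n}\cdot\deg B_{2,n}$ for
$n=5,6$, and left open whether the first factor is 1. Le Potier and
Tikhomirov \cite{LPT} proved that it is for all $n\ge4$, that is,
whenever $e(2,n)>0$. Hulek \cite{Hulek} extended Barth's description of
the moduli space to all ranks, and Ottaviani \cite{Ott} studied the
Barth map on symplectic bundles. In rank 2, and for symplectic bundles,
$F$ is given by one of the finitely many theta characteristics on
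$J(F)$. A general bundle of rank $r\ge3$ is given instead by a point of
the Jacobian. To our knowledge, not even the dimension of $B_{r,n}$ has
been determined in general.

Our main result is the generic Torelli theorem in every rank.

\begin{thm}\label{main}
Let $n\ge r\ge3$ and $e(r,n)>0$. Then $f_{r,n}$ has degree $2$ onto its
image: for general $F$, the only stable bundles of rank $r$ with
$c_1=0$ and curve of jumping lines $J(F)$ are $F$ and $F^\vee$.
\end{thm}

In all other cases the Barth map is dominant:

\begin{thm}\label{dim}
For all $n\ge r\ge2$, the codimension of $B_{r,n}$ in $P_n$ is
$\max(0,e(r,n))$.
\end{thm}

Near a union of $n$ lines, the Barth map is approximated by the map
$Z\mapsto(Z_{ij}Z_{ji})$ on matrices of rank $r$ with zero diagonal. We
study this map by induction on $r$ in sections \ref{one}--\ref{linear}.
Its rank gives theorem~\ref{dim}. For theorem~\ref{main} there is a
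further difficulty. Degeneration to reducible curves is also the method
of \cite{LPT}, but for $r\ge3$ the Barth map has base points, and a
second preimage might disappear into them. We therefore keep track of a
preimage by means of a linear space in $B_{r,n}$ which it determines.
In section~\ref{torelli} we show that the linear space of a second
preimage can have no limit.

\begin{notation}
\emph{General} means outside a countable union of proper subvarieties.
The \emph{image} of a rational map is always the closed one, and its
\emph{rank} is the dimension of the image. We write $E_n$ for the set of
edges of the complete graph on $[n]=\{1,\dots,n\}$, and $\ee_i$ for the
coordinate vectors of $\CC^n$. For $n\ge r\ge2$ we have
\begin{equation}\label{num}
\begin{gathered}
e(r,n+1)=e(r,n)+n-2r+2,\\
e(r+1,n+2)=e(r,n)-(2r-2),\\
e(r+2,n+2)=e(r,n)-(2n-1).
\end{gathered}
\end{equation}
Moreover $e(r,n)>0$ if and only if $\sqrt2\,(n-r)>n-\frac32$. This
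forces $n\ge3r-2$, and $n\ge3r$ if $r\ge7$. For $r=3,4,5$ it means
$n\ge7,11,14$, respectively.
\end{notation}

\section{Pairs of matrices}
Let $(w,x,y)$ be coordinates on $P^\vee$. By \cite{Don}, bundles of rank
$r$ with $c_2=n$, trivialized on the line $(1,0,0)$, correspond to the
$GL_n$-orbits of quadruples $(X,Y,\alpha,\beta)$ as follows: $X$ and $Y$
are $n\times n$ matrices, $\alpha\colon\CC^r\to\CC^n$ and
$\beta\colon\CC^n\to\CC^r$ satisfy $[X,Y]=\alpha\beta$, and no common
eigenvector of $X,Y$ (of $X^t,Y^t$) is killed by $\beta$ (by
$\alpha^t$). One reads off from the associated monad that $J(F)$ is
defined by
\[
D=\det(w-xX-yY),
\]
that $F^\vee$ corresponds to $(X^t,Y^t)$, and that $H^0(F)=\ker\alpha$
and $H^0(F^\vee)=\ker\beta^t$.

So if $F$ is stable, $[X,Y]$ has rank $r$ and $(X,Y)$ determines $F$.
Conversely, if $[X,Y]$ has rank $r$ and $D$ is irreducible, we obtain a
slope semistable bundle $F$, and it is stable. Indeed, if $F$ were an
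extension of two torsion free sheaves of degree 0, then $J(F)$ would be
the sum of their curves. One of the two would then have $c_2=0$ and be
trivial, contradicting $H^0(F)=H^0(F^\vee)=0$.

\begin{defn}
Let $\Z_{r,n}$ be the variety of $n\times n$ matrices of rank at most
$r$ with zero diagonal. The \emph{Gram variety}
$\G_{r,n}\sub\CC^{E_n}$ is its image under
$\gamma(Z)=(Z_{ij}Z_{ji})_{i<j}$.
\end{defn}

We write $Z_{ij}=u_iv_j$, with row vectors $u_i$ and column vectors
$v_i$ of length $r$ such that $u_iv_i=0$. Thus $\Z_{r,n}$ is
irreducible of dimension $(2r-1)n-r^2$. Since $\gamma$ is invariant
under conjugation by diagonal matrices, $\G_{r,n}$ has codimension at
least $e(r,n)$.

Let $U$ be the set of triples $((x_i),(y_i),Z)$ with $Z\in\Z_{r,n}$ and
distinct $x_i$. As for the Calogero--Moser system, put
\[
X=\operatorname{diag}(x_i),\qquad Y_{ii}=y_i,\qquad
Y_{ij}=Z_{ij}/(x_i-x_j),
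\]
so that $[X,Y]=Z$. Let $\ell_i=w-x_ix-y_iy$, $\Pi=\prod\ell_i$ and
$\Pi_{ij}=\Pi/\ell_i\ell_j$. Note that $D\equiv\Pi$ modulo $y^2$, so $D$
determines the $\ell_i$. If no three of these lines are concurrent, the
$\Pi_{ij}$ are a basis of the forms of degree $n-2$. The expression
\[
\Pi+y^2\sum_{i<j}\frac{\Gamma_{ij}}{(x_i-x_j)^2}\,\Pi_{ij}
\]
then defines local coordinates $(x_i,y_i,\Gamma_{ij})$ on $P_n$.
Expanding the determinant for $((x_i),(y_i),\eps Z)$ gives
\begin{equation}\label{expand}
\Gamma=\eps^2\gamma(Z)+O(\eps^3).
\end{equation}
For general $Z$ all nodes of $\Pi$ are smoothed. Hence a general point
of $U$ gives a general point of $M_{r,n}$, and $B_{r,n}$ is the image of
$U$.

The linear spaces of the introduction arise as follows. For a point of
$U$, write
\[
w-xX-yY=\begin{pmatrix}\ell_1&-yb\\-ya&H_1\end{pmatrix},
\qquad D=\ell_1D_1-y^2D',
\]
where $D_1=\det H_1$ and $D'=b\adj(H_1)a$.

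\begin{lem}\label{hecke}
For all linear forms $L$ and quadratic forms $Q$ in $\ell_1$ and $y$,
the form $LD_1+QD'$ lies in the cone over $B_{r,n}$.
\end{lem}

\begin{proof}
To a matrix $H=wH_w+xH_x+yH_y$ of linear forms attach
\begin{equation}\label{strassen}
\begin{pmatrix}0&H_y&-H_x\\-H_y&0&H_w\\H_x&-H_w&0\end{pmatrix},
\end{equation}
as in \cite{Barth,Ott}. Its rank does not depend on the coordinates on
$P^\vee$, and it equals $2n+\rk[X,Y]$ if $H_w^{-1}H=w-xX-yY$.

Consider the family of matrices
\[
H=\begin{pmatrix}L_0&L_1b\\L_2a&H_1+L_3ab\end{pmatrix},
\qquad L_i\in\langle\ell_1,y\rangle .
\]
Here $\det H=LD_1+QD'$ with $(L,Q)=(L_0,L_0L_3-L_1L_2)$. The first row
and column of $H$ vanish at the point $c$ given by $\ell_1=y=0$. For a
general point $o$, let $\lambda=\ell_1(o)y-y(o)\ell_1$, an equation of
the line $oc$. The flow
\[
H\longmapsto H+\tau\lambda\,H(o)\,\ee_1\ee_1^t\,H(o)
\]
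preserves the family. It also preserves the rank of \eqref{strassen}.
To see this, use coordinates with $o=(1,0,0)$ and $c=(0,1,0)$. The flow
then fixes $X=-H(o)^{-1}H(c)$ and adds to $Y$ a multiple of
$\ee_1\ee_1^tH(o)$, whose products with $X$ on both sides vanish.

At the given matrix $(L,Q)=(\ell_1,-y^2)$, and the velocity of $(L,Q)$
is
\[
\bigl(\ell_1(o)^2\lambda,\ (y(o)^2\ell_1-2\ell_1(o)y(o)y)\lambda\bigr).
\]
As $o$ varies, these vectors span the space with basis $(y,0)$,
$(\ell_1,2y^2)$, $(0,\ell_1y)$, $(0,\ell_1^2)$. So four such flows,
followed by scalar multiplication, fill an open set of pairs $(L,Q)$.
\end{proof}

\section{Ruled maps}
\begin{defn}
A \emph{polynomial curve} is a nonconstant polynomial map
$\CC\to\CC^m$. An irreducible subvariety of $\CC^m$ is \emph{ruled} if
it is a union of polynomial curves of bounded degree. For a set $S$ of
coordinates, it is \emph{$S$-ruled} if it is a union of lines along
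which the coordinates outside $S$ are constant. A rational map is ruled
or $S$-ruled if its image is.
\end{defn}

The first notion is the $\CC$-uniruledness of \cite{JL}. The points of a
variety which lie on a polynomial curve of degree at most $d$ inside it
form a closed subset, and similarly for the lines. So if a variety is
not ruled, it contains no polynomial curve through a general point.

\begin{lem}\label{scale}
Let $\Phi_\eps(z,t)=\Phi(z)+\eps\Psi(z,t)+O(\eps^2)$ be a rational map
to $\CC^m$, where $z$ and $t$ range over irreducible varieties. For
general $z$, let $\Psi_z$ be the map sending $t$ to the class of
$\Psi(z,t)$ in the cokernel of $d_z\Phi$. Then for general $\eps$,
\[
\rk\Phi_\eps\ge\rk\Phi+\rk\Psi_z .
\]
Suppose that equality holds and that $\Psi_z$ is not ruled. If the
general $\Phi_\eps$ is ruled, or $S$-ruled, then so is $\Phi$.
\end{lem}

\begin{proof}
Let $Q=(Q_1,\dots,Q_k)$ generate the ideal of the image of $\Phi$, and
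put $\Theta_\eps=(\Phi_\eps,\eps^{-1}Q\circ\Phi_\eps)$. Then
$\Theta_0=(\Phi,dQ(\Psi))$, and
\[
\rk\Phi_\eps=\rk\Theta_\eps\ge\rk\Theta_0\ge\rk\Phi+\rk\Psi_z .
\]
Assume equality. Through a general point $o=(z,t)$ take a small manifold
transversal to the fibers of $\Theta_0$. In a fixed ball around
$\Theta_0(o)$, its images under the $\Theta_\eps$ are manifolds
$\{h_\eps=0\}$, with $h_\eps$ holomorphic in $\eps$.

Let general values of $\eps$ tend to 0. The curves ruling $\Phi_\eps$
lift to polynomial curves $c_\eps$ of bounded degree in the image of
$\Theta_\eps$. We may take $c_\eps(0)$ to be a smooth point of that
image, lying on $\{h_\eps=0\}$ and tending to $\Theta_0(o)$. Rescale the
parameter so that $\max_{|\tau|\le1}|c_\eps(\tau)-c_\eps(0)|$ is a small
constant. By analytic continuation $h_\eps\circ c_\eps=0$ on the unit
disc. A subsequence converges to a polynomial curve $c$ through
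$\Theta_0(o)$ with $h_0\circ c=0$. The fiber of $\{h_0=0\}$ over
$\Phi(z)$ is a germ of the image of $\Psi_z$ at a general point, so the
first component of $c$ is not constant. It is the required curve or line
through $\Phi(z)$.
\end{proof}

We shall use Rado's theorem \cite{Rado} in the following form. If one
vector is chosen from each of the nonempty subsets $V_c$ ($c\in C$) of a
vector space, the largest possible dimension of their span is
\[
\min_{C'\sub C}\bigl(\dim\langle V_c:c\in C'\rangle+|C\setminus C'|\bigr).
\]

\begin{lem}\label{conics}
Let $V_c=\langle\alpha_c,\beta_c\rangle$, $c\in C$, be subspaces of a
vector space, divided into batches $C_1,\dots,C_k$. Suppose that for
$C'\sub C_i$ the dimension of $\sum_{c\in C'}V_c$, modulo the sum of the
earlier batches, depends only on $|C'|$, and that it exceeds $|C_i|$ for
$C'=C_i$. Then for general constants $g_c$ the map
\[
t\longmapsto\sum_{c\in C}\bigl(t_c\alpha_c+g_ct_c^{-1}\beta_c\bigr)
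\]
has rank $|C|$ and is not ruled.
\end{lem}

\begin{proof}
The dimension is a concave function of $|C'|$, so it exceeds $|C'|$ for
every nonempty $C'\sub C_i$. Order $C$ compatibly with the batches. By
Rado's theorem, with $V_c$ taken twice, each $V_c$ has dimension 2
modulo general vectors of the preceding spaces. So modulo the tangent
space to the sum of the preceding terms, the term with index $c$
parameterizes a hyperbola, which is not ruled. Replace $(t_c,g_c)$ by
$(\eps t_c,\eps^2g_c)$, and use lemma~\ref{scale} and induction.
\end{proof}

\section{Raising the rank by one}\label{one}
Let $Z\in\Z_{r,n}$ be general, with column space $\Lambda$ and row space
$\Lambda'$. The cokernel $N$ of $d_Z\gamma$ is the quotient of the space
of all $n\times n$ matrices by
$\Lambda\otimes\CC^n+\CC^n\otimes\Lambda'$ and by the matrices
$(Z_{ij}\xi_{ij})$ with $\xi$ skew. Write $[p,q]$ for the class of
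$pq^t$ and $[ij]$ for $[\ee_i,\ee_j]$. The relations are
\begin{equation}\label{rel}
[\Lambda,q]=0,\qquad[p,\Lambda']=0,\qquad Z_{ij}[ij]=Z_{ji}[ji].
\end{equation}
Let $N_k\sub N$ be the span of the $[kj]$, $j\in[n]$. Then $N/N_k$ is
the corresponding space for $Z$ with row and column $k$ removed.

For $r=2$ we may conjugate $Z$ to be skew. Then \eqref{rel} gives
\begin{equation}\label{ranktwo}
N=\textstyle\bigwedge^2K,\qquad K=\CC^n/\Lambda,\qquad
[ij]=\kappa_i\wedge\kappa_j ,
\end{equation}
where any $n-2$ of the classes $\kappa_i$ of the $\ee_i$ form a basis of
$K$.

For any matrix $\Delta$, and a fixed general vector $v_*$, put
\[
v_j^\eps=v_j-\eps\Delta_{jj}\frac{v_*}{u_jv_*},\qquad
Z_\eps(\Delta)=(u_iv_j^\eps)+\eps\Delta .
\]
This matrix has zero diagonal, and the derivative of
$\gamma(Z_\eps(\Delta))$ at $\eps=0$ represents the class of $\Delta$ in
$N$.

\begin{prop}\label{stepone}
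Let $n\ge r\ge2$.

{\rm(i)} The codimension of $\G_{r,n}$ is $\max(0,e(r,n))$.

{\rm(ii)} Let $e(r+1,n+2)>0$ and $S\sub E_n$. If $\G_{r+1,n+2}$ is
$S$-ruled, then so is $\G_{r,n}$.
\end{prop}

\begin{proof}
Part (i) is clear for $n=r$, and follows from \eqref{ranktwo} for $r=2$.
Assuming it in rank $r$, we prove (ii), and (i) for $(r+1,n+2)$.

Take a row vector $u_0$, a column vector $v_0$, and parameters $g_0$,
$g_i$, $g_i'$. Put
\[
a_i=u_iv_0,\quad b_i=u_0v_i,\quad
p_i=\frac{(u_0v_0)g_i'}{b_i},\quad q_i=\frac{g_i}{a_i},\quad
\lambda=\frac{g_0}{u_0v_0}.
\]
Using $\lambda$ as a pivot, one sees that
\[
\begin{pmatrix}
Z_\eps(pq^t)&a&\eps\lambda p\\
q^t&0&\lambda\\
(u_0v_j^\eps)_j&u_0v_0&0
\end{pmatrix}\in\Z_{r+1,n+2}.
\]
Apply $\gamma$ and divide the coordinates $(i,n+2)$, $i\le n$, by
$\eps$. This gives a family as in lemma~\ref{scale}, with $t=(u_0,v_0)$.
The map $\Phi=(\gamma(Z),g,g_0g',g_0)$ has image
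$\G_{r,n}\times\CC^{2n+1}$, and $\Psi_z=[p,q]\in N$. Let
$\sigma=\dim N$; we may assume $\sigma>0$. By \eqref{num} and the lemma,
it suffices to show that $\Psi_z$ has rank at least $\min(\sigma,2r-2)$,
and is not ruled if $\sigma\ge2r-1$.

Fix $k\ne l$. By (i) in rank $r$ and \eqref{num},
\[
\dim N_k=\dim N_l\ge\min(\sigma,r),\qquad
\dim(N_k+N_l)\ge\min(\sigma,2r).
\]
By \eqref{rel}, $N_k$ is spanned by the $[kj]$ with $j\ne l$, and $N_l$
by the $[il]$ with $i\ne k$. Rado's theorem gives sets $I'\not\ni l$ and
$I''\not\ni k$, of $r-1$ elements each, such that the classes $[kj]$
($j\in I'$) and $[il]$ ($i\in I''$) span a space of dimension
$\min(\sigma,2r-2)$. If $\sigma\ge2r-1$, we can do this modulo $[kl]$,
which is nonzero by symmetry. If $r=2$, then by \eqref{ranktwo} we can
take $i,j,k,l$ distinct.

The map $\Psi_z$ is homogeneous of degree 0 in $u_0$ and in $v_0$.
Introduce coordinates $t_j$, $t_i'$ by
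\[
a_l=b_k=1,\qquad a_j=\delta t_j\ (j\in I'),\qquad
b_i=\delta t_i'\ (i\in I'').
\]
Then $u_0v_0=c_0+\delta(\sum c_jt_j+\sum c_i't_i')+O(\delta^2)$. The
coefficients are entries of the inverse of the submatrix of $Z$ with
rows $I'\cup\{l\}$ and columns $I''\cup\{k\}$, and they are nonzero. For
$r\ge3$ this holds because no minor of $Z$ of size $r-1$ vanishes, and
for $r=2$ because $i,j,k,l$ are distinct. With
$g=\ee_l+\delta^2\tilde g$ and $g'=\ee_k+\delta^2\tilde g'$ we get
$\Psi_z=c_0[kl]+\delta\Psi'+O(\delta^2)$, where
\[
\Psi'=\Bigl(\sum c_jt_j+\sum c_i't_i'\Bigr)[kl]
+c_0\sum_{j\in I'}\frac{\tilde g_j}{t_j}[kj]
+c_0\sum_{i\in I''}\frac{\tilde g_i'}{t_i'}[il].
\]
Looking at small values of the coordinates, we see that $\Psi'$ has rank
$\min(\sigma,2r-2)$.

Now let $\sigma\ge2r-1$, and consider a polynomial curve in the image of
$\Psi'$. Along it, the $1/t_j$, the $1/t_i'$ and
$\sum c_jt_j+\sum c_i't_i'$ are polynomials. The nonconstant terms of
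this sum tend to 0 at infinity, so they add up to 0. At a general point
no nonempty partial sum vanishes. Hence $\Psi'$ is not ruled. Since
$\rk\Psi_z\le2r-2$, lemma~\ref{scale} with constant $\Phi$ shows that
$\Psi_z$ is not ruled either.
\end{proof}

Theorem~\ref{dim} now follows. By \eqref{expand} we have
$\dim B_{r,n}\ge2n+\dim\G_{r,n}$, so the codimension of $B_{r,n}$ is at
most $\max(0,e(r,n))$. The opposite inequality is the dimension count.

\section{Raising the rank by two}
\begin{prop}\label{steptwo}
Suppose that $r=2$ and $n\ge10$, or that $r\ge3$, $n\ge3r+5$ and
$e(r,n-6)\ge0$. Let $S\sub E_n$. If $\G_{r+2,n+2}$ is $S$-ruled, then so
is $\G_{r,n}$.
\end{prop}

This time we use the matrices
\[
\begin{pmatrix}
Z_\eps(p(q')^t+p'q^t)&\eps\lambda p&\eps\lambda p'\\
q^t&0&\lambda\\
(q')^t&\lambda&0
\end{pmatrix}\in\Z_{r+2,n+2},
\]
where $p_iq_i=g_i$ and $p_i'q_i'=g_i'$. Apply $\gamma$ and divide the
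coordinates $(i,n+1)$ and $(i,n+2)$, $i\le n$, by $\eps$. We obtain a
family as in lemma~\ref{scale}, with $z=(Z,g,g',\lambda)$ and
$t=(p,p')$. Again $\Phi$ has image $\G_{r,n}\times\CC^{2n+1}$, and now
\[
\Psi_z=[p,q']+[p',q]\in N .
\]

For $A,A'\sub[n]$, consider the map given by the same formula, with
$p_i=q_i=0$ for $i\notin A$, with $p_i'=q_i'=0$ for $i\notin A'$, and
with the remaining $g_i$, $g_i'$ general constants. Call $(A,A')$
\emph{good} if this map has rank $|A|+|A'|-1$ and is not ruled. The rank
cannot be larger, since the map is invariant under scaling $(p,p')$. By
\eqref{num} and lemma~\ref{scale}, the proposition will follow if
$([n],[n])$ is good.

\begin{lem}\label{start}
Let $A$ and $A'$ be disjoint, with at least two elements each. If the
classes $[ab]$, $a\in A$, $b\in A'$, are linearly independent, then
$(A,A')$ is good.
\end{lem}

\begin{proof}
Up to constant factors, the coordinates of the map are
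$\tau_{ab}+\tau_{ab}^{-1}$, where $\tau_{ab}$ is a constant multiple of
$p_a/p_b'$. This gives the rank.

Along a polynomial curve through a general point, with parameter
$\zeta$, the $\tau_{ab}$ become algebraic functions. They are units
integral over $\CC[\zeta]$, and every automorphism over $\CC(\zeta)$
fixes or inverts each of them. Suppose that $\tau_{ab}$ is not constant,
and hence not rational. Choose $a'\ne a$ and $b'\ne b$. Then
$\tau_{ab}\tau_{a'b'}/\tau_{ab'}\tau_{a'b}$ is constant, whereas any
three of these four functions have multiplicatively independent values
at the general starting point. It follows that an automorphism inverts
all four or none. So they lie in one quadratic field, whose units modulo
constants have rank at most 1. Thus $\tau_{ab}^k\tau_{ab'}^l$ is
constant for some $(k,l)\ne0$. Being conjugate to its inverse, it equals
$\pm1$, a contradiction.
\end{proof}

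A good pair can be enlarged as follows. To an index $i$ to be added to
$A$ or to $A'$ attach the space
\[
V_i=\langle[\ee_i,q'],[p',\ee_i]\rangle\quad\text{or}\quad
V_i'=\langle[\ee_i,q],[p,\ee_i]\rangle,
\]
respectively. Let $T\sub N$ be the tangent space to the image for
$(A,A')$ at a general point. \emph{If these spaces satisfy the
hypothesis of lemma~\ref{conics} in $N/T$, then the enlarged pair is
good.} This follows from lemma~\ref{scale} on multiplying all new
coordinates of $p,q,p',q'$ by $\eps$. In each batch below, every
permutation of the indices is a symmetry of the construction. So we need
only check that the dimension of the sum of each batch, modulo $T$ and
the earlier batches, exceeds its size.

\begin{proof}[Proof of proposition~\ref{steptwo} for $r\ge3$]
Let $A=\{1,2,3\}$ and $A'=\{4,5,6\}$, and let $R$ be the set of the
other $m=n-6\ge3r-1$ indices. For $a\le6$ consider the function
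$\rho_a=u_av/uv_a$ on the quadric $\{uv=0\}$, and the space $T_a$ of
functions
\[
u'v+\rho_a\,uv',\qquad u',v'\text{ constant vectors}.
\]
Since $uv$ has rank $r\ge3$, such a function vanishes only if $(u',v')$
is a multiple of $(u_a,-v_a)$. So $\dim T_a=2r-1$, and evaluation at the
general points $(u_i,v_i)$, $i\in R$, embeds $T_a$ in $\CC^R$.

Let $N_0$ be the span of the 21 classes $[ij]$, $i\le j\le6$. By
\eqref{rel}, the classes $[ai]$, $i\in R$, define a surjection
\[
\bigoplus_{a\le6}\CC^R/T_a\longrightarrow(N_1+\dots+N_6)/N_0 .
\]
By proposition~\ref{stepone},
\[
\dim(N_1+\dots+N_6)=e(r,n)-e(r,m)=21+6(m-2r+1).
\]
Hence the 21 classes are independent and the surjection is bijective. In
particular $(A,A')$ is good. We use the four batches $(V_i')_{i\in A}$,
$(V_i)_{i\in A'}$, $(V_i')_{i\in R}$ and $(V_i)_{i\in R}$. The first two
and $T$ involve disjoint sets of the 21 classes. Modulo $N_0$, the last
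two involve the summands with $a\le3$ and with $a\ge4$, respectively. By
symmetry it suffices to treat the first and the third.

The first batch spans at least 5 dimensions, as one sees by specializing
to $p=\ee_1$, $q=\ee_2$. For the third, multiply $\rho_a$ by the
constant $q_a/p_a$, which does not change $T_a$. We must show that
\[
\CC^R\oplus\CC^R\longrightarrow\bigoplus_{a\le3}\CC^R/T_a,\qquad
(\xi,\xi')\longmapsto(\xi+\rho_a\xi')_a
\]
has rank greater than $m$. Its kernel embeds in the kernel of the map
$T_1\oplus T_2\oplus T_3\to\CC^R$ given by
\[
(\phi_1,\phi_2,\phi_3)\longmapsto
(\rho_2-\rho_3)\phi_1+(\rho_3-\rho_1)\phi_2+(\rho_1-\rho_2)\phi_3 .
\]
It is enough to show that this map has rank at least $3r-1$, for then
both kernels have dimension at most $3r-2<m$. The $m$ points being
general, we need only show that the functions
\[
(\rho_2-\rho_3)\,u'v+(\rho_3-\rho_1)\,u''v+(\rho_1-\rho_2)\rho_3\,uv'
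\]
on the quadric form a space of dimension at least $3r-1$.

Suppose that such a function vanishes. Its polar part along the
irreducible divisor $uv_1=0$ shows that $u''v=\rho_3\,uv'$ there. This
forces $uv'=0$ whenever $uv_1=uv_3=0$, so
$v'\in\langle v_1,v_3\rangle$. It also shows that $v'$ determines $u''$.
In the same way $v'\in\langle v_2,v_3\rangle$, and $v'$ determines $u'$.
So the solutions $(u',u'',v')$ form a space of dimension at most 1, as
required.
\end{proof}

\begin{proof}[Proof of proposition~\ref{steptwo} for $r=2$]
We use \eqref{ranktwo}, and write $K_I$ for the span of the $\kappa_i$,
$i\in I$. Start from disjoint sets with $|A|=4$ and $|A'|=2$, and let
$R$ be their complement. This pair is good by lemma~\ref{start}. Put
$W=\langle p,q\rangle\sub K_A$, so that $V_i'=\kappa_i\wedge W$.

We first enlarge $A'$ to $[n]$, using the batches $i\in A$ and $i\in R$.
The first spans $K_A\wedge W$, which has dimension 5 and is independent
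of $T\sub K_A\wedge K_{A'}$. Modulo $\bigwedge^2K_A$, the second spans
$W\otimes(K/K_A)$, of dimension $2(n-6)$. The space $T$ has dimension 5
and contains a nonzero vector of $\kappa_a\wedge K_{A'}$ for each
$a\in A$. Its image in $(K_A/W)\otimes(K/K_A)$ therefore has dimension
at least 2. So the second batch contributes at least $2(n-6)-3>n-6$
dimensions, and $(A,[n])$ is good.

We now enlarge $A$ to $[n]$ in one batch of size $n-4$. With
$W'=\langle p',q'\rangle$, a general plane in $K$, the spaces
$V_i=\kappa_i\wedge W'$ span a subspace of $K\wedge W'$ of dimension
$2n-8$. The new $T$ has dimension $n+3$. So it suffices to show that its
image in $\bigwedge^2(K/W')$ has dimension at least 8.

Now $T$ contains the vectors $\kappa_i\wedge w_i$, where
$w_i=q_i'p+p_i'q$. Let $(p_i',q_i')$ tend to 0 with fixed general ratio
for all $i\notin A'$. Then $W'$ tends to $K_{A'}$, while the directions
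of these $w_i$ remain general in $W$. The four vectors with $i\in A$ are
independent in $\bigwedge^2K_A$, by Rado's theorem as before. Any four
with $i\in R$ are independent in $(K/K_{A\cup A'})\otimes W$, because
any two of the $\kappa_i$ are independent in $K/K_{A\cup A'}$ when
$n\ge10$. This gives 8 independent vectors in the limit.
\end{proof}

\section{Linear spaces on the Gram variety}\label{linear}
The edges at a vertex of a complete graph form a \emph{star}, and the
remaining edges form a \emph{costar}.

\begin{lem}\label{base}
If $n\ge5$ and $\G_{2,n}$ is $S$-ruled, then $S$ contains a star or a
costar.
\end{lem}

\begin{proof}
A general point of $\G_{2,n}$ is $(-Z_{ij}^2)$, with $Z$ skew of rank 2.
A line through it lifts locally to $Z_{ij}\sqrt{1+a_{ij}\tau}$, and
these functions satisfy the Pl\"ucker relations. Square roots of
distinct square classes are linearly independent over $\CC(\tau)$. So
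for any four indices, the three products
$(1+a_{ij}\tau)(1+a_{kl}\tau)$ belonging to the three matchings agree
modulo squares. Their degrees have the same parity, so the support of
$a$ meets every 4-cycle in an even number of edges. Hence there is a
partition of $[n]$ into two parts such that the support is the set of
edges joining the parts, or the complement of that set.

If one part has at most one element, we are done. Otherwise take $i,j$
in one part and $k,l$ in the other. One of the three products is 1, so
all are squares, which means $a_{ij}=a_{kl}$, $a_{ik}=a_{jl}$ and
$a_{il}=a_{jk}$. Since $n\ge5$, it follows that $a$ is constant on the
joining edges. The Pl\"ucker relation now gives $a_{ij}=a_{ik}$,
although exactly one of these two numbers is zero.
\end{proof}

Let $z_2,\dots,z_n$ be distinct points of $\CC^2$, and let
$\eta\in\CC^{E_n}$ be a nonzero vector with $\eta_{1j}=0$ for all $j$.
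Denote by $W(z,\eta)\sub\CC^{E_n}$ the space of vectors with entries
$\eta_{jk}\,s(z_j-z_k)$ for $j,k\ge2$, and 0 on the star at 1, where $s$
runs through the quadratic forms on $\CC^2$.

\begin{prop}\label{nospace}
Let $r\ge3$ and $e(r,n)>0$. For general $G\in\G_{r,n}$ and general $z$,
there is no $\eta$ such that $G+W(z,\eta)\sub\G_{r,n}$.
\end{prop}

\begin{proof}
The existence of $\eta$ is a closed condition on $(G,z)$, so suppose
that it holds for all $(G,z)$. For given $\eta$, we can forget some
index other than 1 without killing $\eta$. By irreducibility one index
serves for all $(G,z)$. We may therefore assume that $n$ is minimal with
$e(r,n)>0$. So $(r,n)$ is $(3,7)$ or $(4,11)$, or else $n\ge14$.

Divide $\{2,\dots,n\}$ as evenly as possible into blocks $I_1,I_2,I_3$,
each with at least $r-1$ elements. Divide each block as evenly as
possible into two halves. We distribute the edges on $\{2,\dots,n\}$
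among three sets $S_1,S_2,S_3$ so that no edge of $S_a$ meets $I_a$.
This determines the place of the edges between different blocks. In each
block, the edges joining the halves go to one of the two permitted sets,
and those within the halves go to the other. If $n=7$, the edge in $I_a$
goes to $S_{a+1}$, with indices modulo 3. If $n=11$, we take $|I_3|=4$
and let the joining edges of $I_1$ and $I_2$ go to $S_3$. All other
choices are arbitrary.

Take a triangle in $\CC^2$, with side directions $d_1,d_2,d_3$. Place
the points of $I_a$ near the vertex opposite to $d_a$. Separate the
halves by $\delta$ times the direction belonging to their joining edges,
and the points within each half by multiples of $\delta^2$ times the
other permitted direction. As $\delta\to0$, the direction of $z_j-z_k$
tends to $d_a$ for $jk\in S_a$. Normalize the differences $z_j-z_k$,
absorbing the factors into $\eta$, and pass to a limit of the normalized
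vectors $\eta$. This limit is nonzero on some $S_a$. Choosing $s$ to
vanish on the other two directions, we find a line in $\G_{r,n}$ through
$G$ with direction supported in $S_a$. Hence $\G_{r,n}$ is $S_a$-ruled
for some $a$.

We now remove $2\lfloor r/2\rfloor$ of the at least $r$ indices in
$I_a\cup\{1\}$, two at a time, and descend to rank 2. If $r$ is even,
apply proposition~\ref{stepone}(ii) once; $e$ remains positive. If $r$
is odd, or has become so, apply it once more. Then apply
proposition~\ref{steptwo} to descend through the pairs
$(r',n')=(r-3-2j,\,n-4-2j)$, $j\ge0$, as long as $r'\ge2$. Its
hypotheses hold. For $r=5$ we have $n'\ge10$. For $r\ge7$ we have
$n\ge3r$, so $n'\ge3r'+5$, and $e(r',n'-6)>0$ because
\[
\sqrt2\,(n'-6-r')=\sqrt2\,(n-r)-7\sqrt2>n-10-\tfrac32\ge n'-6-\tfrac32 .
\]

So the Gram variety of rank 2 on the set $I$ of remaining indices is
$S_a$-ruled, and $|I|\ge5$. This contradicts lemma~\ref{base}, provided
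that the edges on $I$ outside $S_a$ cover $I$ and have no vertex in
common. A remaining index of $I_a\cup\{1\}$ is certainly covered. In a
block of size at least 4, each of the two kinds of edges covers the
block and includes two disjoint edges. This settles $n\ge14$. It also
settles $n=11$ with $a\ne3$, because the joining edges cover a block of
size 3. Finally, if $n=7$, or if $n=11$ and $a=3$, an index of
$I_a\cup\{1\}$ remains. Its whole star lies outside $S_a$, and so does
an edge within one of the other blocks.
\end{proof}

\section{The case $e(r,n)>0$}\label{torelli}
Let $r\ge3$ and $e(r,n)>0$. Denote by $D_i$ the principal minor of
$w-xX-yY$ obtained by deleting row and column $i$.

\begin{prop}\label{minors}
Let $((x_i),(y_i),Z)$ be a general point of $U$, and let
$((x_i),(y_i),\bar Z)\in U$ have the same determinant $\bar D=D$. Then
$\bar D_i=D_i$ for all $i$.
\end{prop}

\begin{proof}
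Suppose that this fails for $i=1$. Fix a general point of $U$, put
$G=\gamma(Z)$, and replace $Z$ by $\eps Z$. For all but finitely many
$\eps$, the variety $B_{r,n}$ is smooth at $D$, and there is a second
point of $U$ with $\bar D=D$ and $\bar D_1\ne D_1$. From
$\ell_1\bar D_1-y^2\bar D'=\ell_1D_1-y^2D'$ we get
\[
\bar D_1=D_1+\delta y^2\eta_\eps,\qquad
\bar D'=D'+\delta\ell_1\eta_\eps ,
\]
where $\eta_\eps$ is a form of degree $n-3$ of norm 1 and
$\delta=\delta(\eps)>0$. Let $\eps\to0$ along a sequence such that
$\eta_\eps\to\eta$ and $\eps^2/\delta\to\mu\in[0,\infty]$. Let
$\nu_{jk}$ be the point $\ell_j=\ell_k=0$, $y=1$. The nodes of the $n-1$
lines $\ell_2,\dots,\ell_n$ lie on no curve of degree $n-3$, so
\begin{equation}\label{nonzero}
\eta(\nu_{jk})\ne0\quad\text{for some }j,k\ge2 .
\end{equation}

We work in the coordinates $(x_i,y_i,\Gamma/\eps^2)$, in a small fixed
ball around $((x_i),(y_i),G)$. Let $Z$ vary in a small manifold
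transversal to the fibers of $\gamma$, and let the $x_i,y_i$ vary
freely. By \eqref{expand}, the determinants sweep out submanifolds
$B_\eps$ of the ball, depending holomorphically on $\eps$, and $B_0$ is
open in $\CC^{2n}\times\G_{r,n}$. By theorem~\ref{dim} and smoothness,
$B_\eps$ coincides with $B_{r,n}$ near $D$. Hence any connected open
piece of a linear space in $B_{r,n}$ which contains $D$ and lies in the
ball is contained in $B_\eps$.

\emph{Suppose that $\mu<\infty$.} Apply lemma~\ref{hecke} to the second
point. For every quadratic form $s$ in $\ell_1$ and $y$, we find that
$B_{r,n}$ contains the curve
\[
D+\frac{\eps^2}\delta\,s\bar D'
=D+\frac{\eps^2}\delta\,sD'+\eps^2s\ell_1\eta_\eps .
\]
We have $D'=-\eps^2\sum_jG_{1j}(x_1-x_j)^{-2}\Pi_{1j}+O(\eps^3)$. The
differential of $\Gamma_{jk}$ at $\Pi$ sends a form $\phi$ to
$(x_j-x_k)^2(\phi/\Pi_{jk})(\nu_{jk})$. So the coordinates
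$\Gamma/\eps^2$ of our curve converge to
\[
G_{1j}\bigl(1-\mu s(0,1)\bigr),\qquad
G_{jk}+(x_j-x_k)^2\frac{s\ell_1\eta}{\Pi_{jk}}(\nu_{jk})
\quad(j,k\ge2).
\]
For small $s$ this point lies in $\G_{r,n}$. The factor $1-\mu s(0,1)$
can be dropped, since $\Z_{r,n}$ is invariant under scaling the first
row.

Write $\ell_j/(x_1-x_j)=x+z_j'\ell_1+z_j''y$ for $j\ge2$. The points
$z_j=(z_j',z_j'')$ are general in $\CC^2$, and the vector
$(\ell_1,y)(\nu_{jk})$ is orthogonal to $z_j-z_k$. By \eqref{nonzero},
we have found a space $G+W(z,\eta')$ in $\G_{r,n}$. This contradicts
proposition~\ref{nospace}.

\emph{Suppose that $\mu=\infty$.} Replace $y_1$ by $y_1+\tau$ at both
points of $U$, where $\tau\ne0$ is small, and indicate this by a
superscript $\tau$. The two determinants $D-\tau yD_1$ and
$D-\tau y\bar D_1$ lie in $B_\eps$ and differ by
$\tau\delta y^3\eta_\eps$. They have the same coordinates $x_i,y_i$, and
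as $\delta/\eps^2\to0$, their coordinates $\Gamma/\eps^2$ both tend to
$G$. The limit of their secant directions is therefore tangent to
$\G_{r,n}$ at $G$. So for every conormal vector $\omega$ to $\G_{r,n}$
at $G$,
\[
\sum_{1\le j<k\le n}\omega_{jk}(x_j-x_k)^2
\frac{\eta}{\Pi_{jk}^\tau}(\nu_{jk}^\tau)=0 .
\]
This is an identity of rational functions of $\tau$.

Fix $j,k\ge2$. The form
$(x_j-x_k)\ell_1^\tau+(x_k-x_1)\ell_j+(x_1-x_j)\ell_k$ equals
$d(\tau)\,y$, with $d$ of degree 1. At the zero of $d$ the line
$\ell_1^\tau$ passes through $\nu_{jk}$ and through no other node of
$\ell_2\cdots\ell_n$. Only the terms $jk$, $1j$ and $1k$ can have a pole
there. Their total residue is a nonzero multiple of
\[
\eta(\nu_{jk})\bigl(\omega_{jk}(x_j-x_k)^3+\omega_{1k}(x_k-x_1)^3
+\omega_{1j}(x_1-x_j)^3\bigr).
\]
As $\G_{r,n}$ is a proper subvariety, invariant under permutations of
$[n]$, we can choose $\omega$ with $\omega_{jk}\ne0$. This choice does
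not depend on the general numbers $x_i$, so the second factor is
nonzero. Thus $\eta(\nu_{jk})=0$ for all $j,k\ge2$, contradicting
\eqref{nonzero}.
\end{proof}

We can now prove theorem~\ref{main}. A general bundle $F$, and any
stable bundle with the same rank and curve, are given by two points of
$U$ as in proposition~\ref{minors}. Let $R$ be a component of the
variety of pairs with $\bar D=D$ which dominates $U$ by the first
projection. By the proposition, $\bar D_i=D_i$ on $R$. So translating
$y_i$ preserves the equation $\bar D=D$, and hence preserves $R$.
Differentiating that equation with respect to the various $y_i$, we
conclude that all principal minors of $Y$ and $\bar Y$ agree.

The last step is an easy case of the principal minor problem of Hartfiel
and Loewy \cite{HL}. The minors of size 2 give
$\bar Y_{ij}=\lambda_{ij}Y_{ij}$ with $\lambda_{ij}\lambda_{ji}=1$. For
an oriented cycle, let $\lambda$ be the product of the $\lambda_{ij}$,
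and $\kappa$ the product of the $Y_{ji}/Y_{ij}$, along it. The minors of
size 3 show that on each triangle $\lambda=1$ or $\lambda=\kappa$. Since
$r\ge3$, a single off-diagonal entry of $Z$ can vanish, so $\kappa\ne1$
on every cycle of length 3 or 4 when $Z$ is general. Both $\lambda$ and
$\kappa$ have product 1 over the faces of a tetrahedron. Hence the same
alternative occurs on all four faces, and so on all triangles. Thus
$\bar Y$ is conjugate by a diagonal matrix to $Y$ or to $Y^t$, and the
second bundle is $F$ or $F^\vee$. These two are not isomorphic, because
$\kappa\ne1$. This proves theorem~\ref{main}.

\section{A Brill--Noether interpretation}
Let $C\sub P^\vee$ be a smooth curve of degree $n$ and genus
$g=\binom{n-1}2$. The classes of linear determinantal representations
$H$ of $C$ correspond to the line bundles $\theta$ of degree $g-1$
without sections, by taking the cokernel of
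$H\colon\OO(-2)^n\to\OO(-1)^n$. Let $E$ be the bundle of trace free
endomorphisms of the tangent bundle of $P^\vee$. The map induced by $H$
from $H^1(E(-2))^n$ to $H^1(E(-1))^n$ is \eqref{strassen}, so
\[
h^0(C,E\otimes\theta)=n-\rk[X,Y].
\]
The fiber of $f_{r,n}$ over $C$ is therefore the locus of $\theta$ with
$h^0(\theta)=0$ and $h^0(E\otimes\theta)=n-r$, and
$-e(r,n)=g-(n-r)^2$ is its Brill--Noether number. Theorem~\ref{dim} says
that on a general plane curve this locus is nonempty exactly when the
number is nonnegative. Theorem~\ref{main} says that when the number is
negative, a general curve on which the locus is nonempty carries only
$\theta$ and $K_C\otimes\theta^{-1}$.

There are infinitely many pairs with $e(r,n)=1$, beginning with $(2,4)$,
$(3,7)$ and $(6,17)$. The first gives the hypersurface of L\"uroth
quartics, and each of the others gives a hypersurface in $P_n$
birational to $M_{r,n}$ modulo duality. For the pairs with $e(r,n)=0$,
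such as $(2,3)$, $(4,10)$ and $(16,51)$, the Barth map is generically
finite onto $P_n$. In rank 2, the degree of the hypersurface and the
degree of the map are the Donaldson invariants $q_{13}=54$ and $q_9=3$.
For $r\ge3$ the contribution of the base locus has to be taken into
account, and we do not know the corresponding degrees.

\begin{thebibliography}{10}

\bibitem{Barth}
W.~Barth, \emph{Moduli of vector bundles on the projective plane},
Invent. Math. \textbf{42} (1977), 63--91.

\bibitem{Don}
S.~K. Donaldson, \emph{Instantons and geometric invariant theory},
Comm. Math. Phys. \textbf{93} (1984), 453--460.

\bibitem{DLP}
J.-M. Drezet and J.~Le Potier, \emph{Fibr\'es stables et fibr\'es
exceptionnels sur $\PP_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18}
(1985), 193--243.

\bibitem{ELS}
G.~Ellingsrud, J.~Le Potier and S.~A. Str{\o}mme, \emph{Some Donaldson
invariants of $\CC\PP^2$}, arXiv preprint, April 1995.

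\bibitem{HL}
D.~J. Hartfiel and R.~Loewy, \emph{On matrices having equal
corresponding principal minors}, Linear Algebra Appl. \textbf{58}
(1984), 147--167.

\bibitem{Hulek}
K.~Hulek, \emph{On the classification of stable rank-$r$ vector bundles
over the projective plane}, in: Vector bundles and differential
equations (Nice, 1979), Progr. Math. 7, Birkh\"auser, 1980.

\bibitem{JL}
Z.~Jelonek and M.~Laso\'n, \emph{Quantitative properties of the
non-properness set of a polynomial map}, arXiv:1411.5011.

\bibitem{LPT}
J.~Le Potier and A.~Tikhomirov, \emph{Sur le morphisme de Barth},
Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 573--629.

\bibitem{Ott}
G.~Ottaviani, \emph{Symplectic bundles on the plane, secant varieties
and L\"uroth quartics revisited}, arXiv:math/0702151.

\bibitem{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math.
\textbf{13} (1942), 83--89.

\end{thebibliography}

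\end{document}
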